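\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\LR}{\mathcal L_R}
\newcommand{\Bl}{\mathcal B}
\newcommand{\Rm}{\mathcal R}

\title{Robustness of stochastic systems with memory\\ to an arbitrary change of L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The solution of a stochastic differential equation is not a continuous function of the noise in the uniform norm. We prove that its law is nevertheless a Lipschitz function of the law of the noise, up to a logarithmic factor, as long as the noise is a L\'evy process. Distances are Wasserstein distances on path space. The result covers equations with delays and a smooth noise coefficient, in any dimension and without ellipticity. For Marcus equations, and for It\^o equations whose noise coefficient is purely delayed, only the distance between the noises enters. In general the noises must be compared together with their quadratic variations. The proof shows that any coupling of two L\'evy processes becomes a good coupling of the solutions after a random dyadic shuffle of time. As one application, replacing the jumps below $\varepsilon$ by a Brownian motion causes an error of order $\varepsilon$ up to logarithms, and this order is optimal.
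\end{abstract}

\section{Introduction}

In models with memory and jumps the driving noise is rarely known exactly, and in simulations it is replaced on purpose. One would like to know how much such a change affects the solution. Ba\~nos, Cordoni, Di Nunno, Di Persio and R\o se \cite{BCDDR} studied this robustness problem for stochastic delay equations. The change they considered is the one of Asmussen and Rosi\'nski \cite{AR}, in which the jumps smaller than $\varepsilon$ are replaced by a Brownian motion. They bounded the error by the standard deviation $\sigma(\varepsilon)$ of the removed jumps.

The general question is the following. If two L\'evy processes are at distance $\delta$ in law, how far apart are the solutions that they drive? The theory of Kurtz and Protter \cite{KP} gives convergence without a rate. Rates are known in terms of the characteristics of the noises, see \cite{GHKK,BP,GK}. The usual way to obtain them on path space is to construct both noises in one filtration and to apply Gr\"onwall's inequality. However, the best couplings of two noises can anticipate the future, as those of Koml\'os, Major and Tusn\'ady \cite{KMT} and Zaitsev \cite{Zai} do. Stochastic calculus then says nothing about the difference of the solutions. Fournier \cite{Fou}, Dereich \cite{Der} and Zhang \cite{Zha} use such couplings independently on short time intervals, which costs a power of $\varepsilon$. Gonz\'alez C\'azares and Kramer-Bang \cite{GK} point out the lack of a general way to pass from the proximity of the drivers to that of the solutions.

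The aim of this paper is to provide one. We consider equations such as
\begin{equation}\label{intro}
dX(t)=f(t,X_t)\,dt+g\big(X(t-),X((t-r_1)-),\dots,X((t-r_\ell)-)\big)\,dL(t),
\end{equation}
where $X_t$ is the segment of the solution and $L$ is a L\'evy process. Coefficients that are nonlinear in the jump size are allowed too. Let $X,X'$ be driven by $L,L'$, and let $\W_p$ be the Wasserstein distance for the uniform norm. For noises with bounded jumps and $1\le p<q$ we prove
\begin{equation}\label{main}
\W_q(L^\sharp,L'^\sharp)\le\delta\le\tfrac12\quad\Longrightarrow\quad \W_p(X,X')\le C\,\delta\log^4(1/\delta).
\end{equation}
Here $L^\sharp=L$ if \eqref{intro} is read in the sense of Marcus, or if $g$ does not depend on the present state. Otherwise $L^\sharp$ is the pair formed by $L$ and its quadratic variation. The constant depends on the noises only through bounds on their jumps and second moments. Since $L^\sharp$ itself solves an equation of the class considered, \eqref{main} is optimal up to the logarithm. A version in probability holds for all L\'evy processes, with no moment assumption. Thus a strong approximation theorem for $L^\sharp$ automatically gives one for the solutions.

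The idea is to take any coupling of $L$ and $L'$ and, in every dyadic time interval, to exchange the two halves with probability $1/2$, simultaneously in both paths. This preserves both laws. It only permutes the increments of $L-L'$ over dyadic intervals, so the paths remain close. But each exchange reverses the sign of a contribution to the L\'evy area. The differences of the areas, which are responsible for the discontinuity of the solution map, become sums with random signs and cancel. The new coupling does not depend on the equation.

Exchanging two increments in order to cancel an area is the antithetic device of Giles and Szpruch \cite{GS}, who use it at one scale for variance reduction. Davie \cite{Dav2} and Flint and Lyons \cite{FL} construct special dyadic couplings of Brownian areas for numerical schemes. In \cite{FGI} increments are reordered for another purpose, namely to bring a Brownian path close to a L\'evy path. Our pathwise estimate follows Davie's discrete approach to rough equations \cite{Dav1}; see \cite{FZ,KNP} for rough equations with jumps and delays. Stability in uniform rough path distances is studied in \cite{BFRS}. The moments of our constants come from the greedy partitions of \cite{CLL}.

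Our hypotheses on the noise coefficient and on the initial path are stronger than those in \cite{BCDDR}, while the drift is an arbitrary bounded Lipschitz functional of the segment. We do not know whether the quadratic variation can always be omitted from \eqref{main}. Without it we obtain the exponent $2/3$.

The paper is organised as follows. Section \ref{s2} introduces the model, its discretisation and a pathwise stability estimate. Section \ref{s3} studies the shuffle. Section \ref{s4} contains the robustness theorems and the application to small jumps. Some moment bounds are proved in the Appendix.

\section{Delay equations with L\'evy noise}\label{s2}

\subsection{Notation}

Fix $T,r>0$. We write $\|\cdot\|$ for the uniform norm of a path and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. For c\`adl\`ag processes on $[0,T]$ we set
\[
\W_p(X,X')=\inf\big(\E\|X-X'\|^p\big)^{1/p},
\]
where the infimum runs over all couplings of the two laws. No adaptedness is required. The segment of $X$ is $X_t(\theta)=X(t+\theta)$, $\theta\in[-r,0]$. It belongs to the space $\mathcal D$ of c\`adl\`ag paths from $[-r,0]$ to $\R^d$, which carries the $\sigma$-algebra generated by the evaluations.

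Let $L$ be a L\'evy process in $\R^m$ with Gaussian covariance $\Sigma$, L\'evy measure $\nu$ and matrix-valued quadratic variation $[L]$. We write $L\in\LR$ if its jumps are bounded by $R$ and $\E|L(1)|^2\le R^2$. In that case $L(t)=\beta t+W(t)+\int_0^t\!\int z\,\tilde\Pi(ds,dz)$, where $W$ is a Brownian motion with covariance $\Sigma$ and $\tilde\Pi$ is the compensated jump measure. Kunita's inequality \cite{Kun} states that, for $p\ge2$, $t\le T$ and predictable integrands,
\begin{multline}\label{kunita}
\E\sup_{u\le t}\Big|\int_0^uF\,ds+\int_0^uG\,dW+\int_0^u\!\!\int H\,d\tilde\Pi\Big|^p\\
\le C\,\E\int_0^t\Big(|F|^p+|G|^p+\Big(\int|H|^2d\nu\Big)^{p/2}+\int|H|^pd\nu\Big)ds .
\end{multline}
Constants $C$ may depend on the equation, on $T$, on $R$ and on the orders of the moments involved. They never depend on the choice of noises in $\LR$, on their coupling, or on the integer $n$ introduced below.

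\subsection{The model}

Fix delays $0=r_0<r_1<\dots<r_\ell\le r$, with $\ell\ge0$, and put $\xi(t)=(X(t-r_j))_{0\le j\le\ell}$. A jump $z$ of the noise will move the solution by $\Phi(\xi(t-),z)$.

\begin{assumption}
\begin{description}
\item[]
\item[$(\mathbf A_1)$] The map $f:[0,T]\times\mathcal D\to\R^d$ is measurable and bounded. It is Lipschitz in the second variable for the uniform norm, uniformly in time.
\item[$(\mathbf A_2)$] The map $\Phi:\R^{d(\ell+1)}\times\R^m\to\R^d$ is of class $C^5$ and $\Phi(\xi,0)=0$. Its derivatives of orders $0,\dots,5$ are bounded when $z$ stays in a bounded set.
\item[$(\mathbf A_3)$] The initial path $\eta\in\mathcal D$ is Lipschitz.
\end{description}
\end{assumption}

These assumptions hold throughout. With $g(\xi)=\partial_z\Phi(\xi,0)$, the equation is $X_0=\eta$ and
\begin{align}\label{eq}
X(t)=\eta(0)&+\int_0^tf(s,X_s)\,ds+\int_0^tg(\xi(s-))\,dL(s)+\frac12\int_0^t\partial_z^2\Phi(\xi(s),0):\Sigma\,ds\notag\\
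&+\sum_{s\le t}\big(\Phi(\xi(s-),\Delta L(s))-g(\xi(s-))\Delta L(s)\big).
\end{align}
Let $L\in\LR$, and let $\mathcal A$ be its generator, acting on the second variable of $\Phi$. Then \eqref{eq} reads
\begin{equation}\label{eq2}
dX(t)=\big(f(t,X_t)+\mathcal A\Phi(\xi(t),0)\big)dt+g(\xi(t))\,dW(t)+\int\Phi(\xi(t-),z)\,\tilde\Pi(dt,dz).
\end{equation}
This equation has Lipschitz coefficients, hence a unique strong solution \cite{BCDDR}. For general $L$ one inserts the large jumps one at a time.

\begin{definition}
Let $D_j$ denote the derivative in the $j$-th component of $\xi$. The equation is \emph{canonical} if
\[
\partial_z^2\Phi(\xi,0)[z,z]=D_0g(\xi)[g(\xi)z]\,z\qquad\text{for all }\xi,z .
\]
We put $L^\sharp=L$ if the equation is canonical, and $L^\sharp=(L,[L])$ otherwise.
\end{definition}

\subsection{Examples}\label{examples}

\begin{enumerate}
\item \textbf{It\^o equations.} The choice $\Phi(\xi,z)=g(\xi)z$ gives \eqref{intro}. The robustness model of \cite{BCDDR} has this linear structure, with $L$ made of the Brownian motion and the jump martingale.
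\item \textbf{Delayed noise coefficient.} An It\^o equation with $D_0g=0$ is canonical.
\item \textbf{Marcus equations.} Let $\Phi(\xi,z)=\varphi(1)-\xi_0$, where $\dot\varphi=g(\varphi,\xi_1,\dots,\xi_\ell)z$ and $\varphi(0)=\xi_0$. This equation is canonical. For Brownian noise it is the Stratonovich equation.
\item \textbf{Distributed delay.} Let $\kappa\in C^1$ and let $\psi$ be bounded and Lipschitz. The time derivative of $\int_{-r}^0\kappa(\theta)\psi(X(t+\theta))\,d\theta$ is a bounded Lipschitz functional of $X_t$. Such averages, and time itself, can therefore be added to the state and used as arguments of $\Phi$.
\item \textbf{The noise itself.} Let $f=0$ and $\eta=0$. Then $\Phi=z$ is canonical and gives $X=L$, while $\Phi=(z,z\otimes z)$ gives $X=(L,[L])$.
\end{enumerate}

\subsection{The approximating model}

From here to Corollary \ref{wass} all noises belong to $\LR$. We multiply $\Phi$ by a smooth cutoff in $z$ that equals one on $\{|z|\le R\}$. This leaves the equation unchanged and gives $\Phi\in C_b^5$.

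Let $N=2^n$, $h=T/N$ and $t_k=kh$. The delays have to be rounded to the grid without breaking their rational relations. They generate a free abelian subgroup of $\R$. We fix a basis of it, put $\rho(s)=\lfloor s/h\rfloor$ on the basis, and extend $\rho$ additively. Then $h\rho(s)=s+O(h)$ for each fixed $s$ in the group.

Let $S$ be the finite set of sums of delays, with repetitions, that lie in $[0,T+r]$. Put $S_0=S\cap[0,T]$. Fix $k_0\ge0$ such that distinct points of $S_0$ are more than $2^{1-k_0}T$ apart. We take $n$ larger than a constant, so that $n>k_0$ and
\begin{equation}\label{gap}
\rho(r_j)\ge1\ \ (j\ge1),\qquad \rho(s)\ge N\ \ (s\in S\setminus S_0),\qquad |\rho(s)-\rho(s')|\ge2^{n-k_0}\ \ (s\ne s'\text{ in }S_0).
\end{equation}

For $t\in(t_k,t_{k+1}]$ put $\lambda(t)=L(t)-L(t_k)$. Let $z_k=\lambda(t_{k+1})$ for $0\le k<N$, and $z_k=0$ for $k<0$. Extend $\eta$ by a constant to the left of $-r$. We define $Y=\eta$ on $(-\infty,0]$ and
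\begin{equation}\label{scheme}
Y(t)=Y(t_k)+\int_{t_k}^tf(s,Y_s)\,ds+\Phi(\bar\xi_k,\lambda(t)),\qquad t\in(t_k,t_{k+1}],
\end{equation}
where
\[
\xi_k=\big(Y(t_{k-\rho(r_j)})\big)_{0\le j\le\ell},\qquad u_k=\Phi(\xi_k,z_k),\qquad \bar\xi_k=\xi_k+\tfrac12\big(0,u_{k-\rho(r_1)},\dots,u_{k-\rho(r_\ell)}\big).
\]
The vector $\bar\xi_k$ is known at time $t_k$, and \eqref{scheme} is solved path by path by Picard iteration.

\begin{lemma}\label{conv}
Let $\mathcal E(L)=\max_{j\le N}\big|\sum_{k<j}z_k\otimes z_k-[L](t_j)\big|$. For $p\ge2$ we have
\[
\E\|X-Y\|^p+\E\,\mathcal E(L)^p\le Ch .
\]
\end{lemma}

\begin{proof}
By It\^o's formula, on $(t_k,t_{k+1}]$,
\[
dY=\big(f(t,Y_t)+\mathcal A\Phi(\bar\xi_k,\lambda(t))\big)dt+\partial_z\Phi(\bar\xi_k,\lambda(t))\,dW+\int\big(\Phi(\bar\xi_k,\lambda(t-)+z)-\Phi(\bar\xi_k,\lambda(t-))\big)\tilde\Pi(dt,dz).
\]
These are the coefficients of \eqref{eq2}, with $(\bar\xi_k,\lambda)$ in place of $(\xi,0)$. They are Lipschitz in this pair, and the Lipschitz constant of the jump coefficient is at most $C|z|$. Moreover,
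\[
|\xi(t)-\bar\xi_k|\le C\sup_{s\le t}|X(s)-Y(s)|+\sum_{j\ge0}|X(t-r_j)-X(t_{k-\rho(r_j)})|+C\sum_{j\ge1}|z_{k-\rho(r_j)}| .
\]
By \eqref{kunita} and $(\mathbf A_3)$, the two sums and $\lambda(t)$ have $p$-th moments at most $Ch$. The bound on $X-Y$ now follows from \eqref{kunita} and Gr\"onwall's inequality. The matrix in the definition of $\mathcal E(L)$ equals $\int_0^{t_j}\lambda(s-)\otimes dL(s)$ plus its transpose, so \eqref{kunita} bounds it too.
\end{proof}

Next we write \eqref{scheme} as a recursion in a fixed finite dimension. Put $y_k=z_k$ in the canonical case and $y_k=(z_k,z_k\otimes z_k)$ otherwise. Define
\[
x_k=\big(Y(t_{k-\rho(s)})\big)_{s\in S},\qquad \zeta_k=\big(y_{k-\rho(s)}\big)_{s\in S_0}.
\]
A prime marks the corresponding objects for a second noise $L'$. We set
\[
m_k=\max_{0\le l\le k}|x_l-x_l'|,\qquad\mu_k=\max(|\zeta_k|,|\zeta_k'|),
\]
and note that $m_0=0$. For a matrix-valued function $V$ we write $V_2(x)(a\otimes b)=DV(x)[V(x)a]\,b$.

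\begin{lemma}\label{stack}
There is $V\in C_b^3$, independent of $n$ and of the noise, such that
\begin{equation}\label{rec}
x_{k+1}=x_k+V(x_k)\zeta_k+\tfrac12V_2(x_k)(\zeta_k\otimes\zeta_k)+b_k+e_k ,
\end{equation}
with the following bounds whenever $\|\lambda-\lambda'\|\le\delta$.
\begin{description}
\item[(i)] $\sup_{t\le t_{k+1}}|Y(t)-Y'(t)|\le C(m_k+\delta)$. In particular $m_{k+1}\le C(m_k+\delta)$.
\item[(ii)] $|b_k|\le C/N$ and $|b_k-b_k'|\le C(m_k+\delta)/N$.
\item[(iii)] If $\mu_k\le1$, then $|e_k|\le C\mu_k^3$ and $|e_k-e_k'|\le C(m_k\mu_k^3+\delta\mu_k^2)$.
\end{description}
\end{lemma}

\begin{proof}
Let $x=(x^s)_{s\in S}$ and $\mathbf z=(z^s)_{s\in S_0}$. For $s\in S_0$ put $\xi^s=(x^{s+r_j})_{0\le j\le\ell}$, $u^s=\Phi(\xi^s,z^s)$ and
\[
\Psi^s(x,\mathbf z)=\Phi\big(\xi^s+\tfrac12(0,u^{s+r_1},\dots,u^{s+r_\ell}),\,z^s\big).
\]
For $s\in S\setminus S_0$ put $u^s=\Psi^s=0$. Let $\mathbf z_k=(z_{k-\rho(s)})_{s\in S_0}$. The additivity of $\rho$ and \eqref{gap} give
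\[
x_{k+1}=x_k+\Psi(x_k,\mathbf z_k)+b_k .
\]
Here $b_k^s$ is the integral of $f(t,Y_t)$ over the grid interval with index $k-\rho(s)$. If this index is negative, $b_k^s$ is the increment of $\eta$ over that interval.

By \eqref{scheme}, the supremum in (i) is at most $C(m_k+\delta)$ plus $Ch$ times itself. This proves (i) for large $n$, and (ii) follows.

Taylor's formula at $\mathbf z=0$ gives, for $s\in S_0$,
\[
\Psi^s=g(\xi^s)z^s+\frac12\sum_{j\ge0:\ s+r_j\in S_0}D_jg(\xi^s)\big[g(\xi^{s+r_j})z^{s+r_j}\big]z^s+U(\xi^s)(z^s\otimes z^s)+O(|\mathbf z|^3),
\]
where $U(\xi)(a\otimes b)=\frac12\partial_z^2\Phi(\xi,0)[a,b]-\frac12D_0g(\xi)[g(\xi)a]b$. In the canonical case the term with $U$ vanishes, and we put $(V(x)\zeta)^s=g(\xi^s)z^s$. Otherwise $\zeta=(z^s,q^s)_{s\in S_0}$, and we put $(V(x)\zeta)^s=g(\xi^s)z^s+U(\xi^s)q^s$. The components with $s\notin S_0$ are zero.

Let $\zeta(\mathbf z)$ be the polynomial map for which $\zeta_k=\zeta(\mathbf z_k)$. In both cases the function
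\[
e(x,\mathbf z)=\Psi(x,\mathbf z)-V(x)\zeta(\mathbf z)-\tfrac12V_2(x)\big(\zeta(\mathbf z)\otimes\zeta(\mathbf z)\big)
\]
vanishes at $\mathbf z=0$ together with its first two derivatives in $\mathbf z$. Hence $|e|+|\partial_xe|\le C|\mathbf z|^3$ and $|\partial_{\mathbf z}e|\le C|\mathbf z|^2$ for $|\mathbf z|\le1$. This proves (iii) for $e_k=e(x_k,\mathbf z_k)$.
\end{proof}

\subsection{A pathwise stability estimate}

In this subsection all intervals have integer endpoints. We put
\[
Z_{ij}=\sum_{i\le k<j}\zeta_k,\qquad \ZZ_{ij}=\sum_{i\le k<l<j}\zeta_k\otimes\zeta_l+\frac12\sum_{i\le k<j}\zeta_k\otimes\zeta_k .
\]
Thus $\ZZ$ is the iterated integral of the piecewise linear path with increments $\zeta_k$. It satisfies Chen's relation $\ZZ_{st}=\ZZ_{su}+\ZZ_{ut}+Z_{su}\otimes Z_{ut}$. A \emph{control} is a function $\omega\ge0$ with $\omega(s,u)+\omega(u,t)\le\omega(s,t)$ for $s\le u\le t$.

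\begin{lemma}\label{sub}
Let $\omega,w$ be controls on $[i,j]$ with $\omega(s,t)\ge(t-s)/N$ and $\omega(i,j)\le1$. Let $G=A\omega^{6/5}+Bw$ with $A,B\ge0$. Suppose that $H\ge0$ satisfies $H_{ss}=0$, $H_{s,s+1}\le G(s,s+1)$ and, for some $c\ge0$,
\[
H_{st}\le\big(1+c\,\omega(s,t)^{2/5}\big)H_{su}+H_{ut}+G(s,t),\qquad s\le u\le t .
\]
Then $H_{ij}\le C_c\big(A\,\omega(i,j)^{6/5}+nB\,w(i,j)\big)$.
\end{lemma}

\begin{proof}
For $s<t$ let $u<t$ be the largest index with $\omega(s,u)\le\omega(s,t)/2$. Then also $\omega(u+1,t)\le\omega(s,t)/2$. Two applications of the hypothesis give
\[
H_{st}\le\big(1+c\,\omega(s,t)^{2/5}\big)(H_{su}+H_{u+1,t})+(3+c)G(s,t).
\]
We iterate, starting from $[i,j]$. The intervals of generation $k$ do not overlap and have $\omega\le2^{-k}\omega(i,j)$. They are reduced to points when $k>n$. The sum of $G$ over generation $k$ is at most $2^{-k/5}A\,\omega(i,j)^{6/5}+B\,w(i,j)$. Since $\prod_k(1+c\,2^{-2k/5})<\infty$, the claim follows.
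\end{proof}

In the next estimate the two noises are compared only in the uniform norm. The control $v$ will be of size $n^2$, so it matters that $v$ enters linearly and need not be small.

\begin{proposition}\label{stab}
There is a constant $\omega_0\in(0,1]$ with the following property. Let $\|\lambda-\lambda'\|\le\delta$. Let $\omega,v$ be controls on $[i,j]$ such that, for $i\le s\le t\le j$, we have $\omega(s,t)\ge(t-s)/N$ and
\begin{gather}
|Z_{st}|^2,\ |Z'_{st}|^2,\ |\ZZ_{st}|,\ |\ZZ'_{st}|\le\min\big(\omega(s,t)^{4/5},v(s,t)\big),\label{c1}\\
|Z_{st}-Z'_{st}|\le\delta,\qquad|\ZZ_{st}-\ZZ'_{st}|\le\delta\,v(s,t)^{1/2}.\label{c2}
\end{gather}
If $\omega(i,j)\le\omega_0$, then $m_j\le2m_i+Cn\delta\,(1+v(i,j))$.
\end{proposition}

\begin{proof}
Define $P$ and $\Rm$ by
\begin{equation}\label{exp}
x_t=x_s+V(x_s)Z_{st}+P_{st},\qquad P_{st}=V_2(x_s)\ZZ_{st}+\sum_{s\le k<t}b_k+\Rm_{st}.
\end{equation}
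Then $\Rm_{s,s+1}=e_s$. Chen's relation gives
\begin{equation}\label{chen}
\Rm_{st}-\Rm_{su}-\Rm_{ut}=F_1(x_s,Z_{su},P_{su})\,Z_{ut}+F_2(x_s,Z_{su},P_{su})\,\ZZ_{ut},
\end{equation}
where
\begin{align*}
F_1(x,a,b)&=V(x+V(x)a+b)-V(x)-DV(x)[V(x)a],\\
F_2(x,a,b)&=V_2(x+V(x)a+b)-V_2(x).
\end{align*}
Since $V\in C_b^3$, for $|a|\le1$ and all $x,b$ we have
\begin{gather*}
|F_1|+|\partial_xF_1|\le C(|a|^2+|b|),\qquad|\partial_aF_1|+|F_2|+|\partial_xF_2|\le C(|a|+|b|),\\
|\partial_bF_1|+|\partial_aF_2|+|\partial_bF_2|\le C .
\end{gather*}
Below, controls without arguments are evaluated at $(s,t)$.

We first bound one solution. By \eqref{c1} and Lemma \ref{stack}(ii), $|P_{su}|\le C\omega^{4/5}+|\Rm_{su}|$. Hence the right-hand side of \eqref{chen} is at most $C\omega^{2/5}|\Rm_{su}|+C\omega^{6/5}$. Lemma \ref{stack}(iii) and Lemma \ref{sub} with $B=0$ give $|\Rm_{st}|\le C\omega^{6/5}$. The same holds for $\Rm'$.

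We now compare the two solutions. Put
\[
w=v+\omega,\qquad\sigma=\min(\omega^{2/5},w^{1/2}),\qquad M=m_j+\delta,\qquad H_{st}=|\Rm_{st}-\Rm'_{st}| .
\]
Note that $\omega\le\sigma^2\le1$. On subintervals of $[s,t]$ we therefore have $|Z|\le\sigma$ and $|\ZZ|+|P|\le C\sigma^2$, and likewise with primes. By \eqref{c2} and Lemma \ref{stack}(ii),
\[
|P_{su}-P'_{su}|\le C(M\sigma^2+\delta w^{1/2})+H_{su}.
\]
The mean value theorem then gives, for the terms in \eqref{chen},
\[
|F_1-F_1'|\le C(M\sigma^2+\delta w^{1/2}+H_{su}),\qquad|F_2-F_2'|\le C(M\sigma+\delta+\delta w^{1/2}+H_{su}).
\]
Also $|F_1'|\le C\sigma^2$ and $|F_2'|\le C\sigma$. Subtracting the two versions of \eqref{chen}, we obtain
\begin{align*}
H_{st}-H_{su}-H_{ut}&\le|F_1-F_1'|\,\sigma+|F_1'|\,\delta+|F_2-F_2'|\,\sigma^2+|F_2'|\,\delta w^{1/2}\\
&\le C\big(\omega^{2/5}H_{su}+M\omega^{6/5}+\delta w\big).
\end{align*}
For $t=s+1$ we have $\mu_s\le\sigma$, so Lemma \ref{stack}(iii) gives $H_{st}\le C(M\omega^{6/5}+\delta w)$. By Lemma \ref{sub}, $H_{st}\le C(M\omega^{6/5}+n\delta w)$ for all $s\le t$. Inserting this in \eqref{exp} with $s=i$, we find
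\[
m_j\le m_i+C\omega_0^{2/5}m_j+Cn\delta\,(1+v(i,j)).
\]
It remains to choose $\omega_0$ with $C\omega_0^{2/5}\le1/2$.
\end{proof}

\section{The dyadic shuffle}\label{s3}

For $0\le k\le n$, divide $[0,N]$ into $2^k$ equal intervals. We call them the \emph{blocks} of level $k$ and denote their family by $\Bl_k$. The blocks of level $k_0$ are called \emph{windows}. Every subinterval of $[0,N]$ with integer endpoints is a union of at most $2n$ non-overlapping blocks. For $J=[i,j]$ we write $Z_J=Z_{ij}$, $\ZZ_J=\ZZ_{ij}$ and $Z_J^*=\max_{i\le s\le t\le j}|Z_{st}|$. We also introduce the control
\[
\omega_L(i,j)=\frac{j-i}N+\sup\sum_J\big(|Z_J|^{5/2}+|\ZZ_J|^{5/4}\big),
\]
where the supremum runs over the partitions of $[i,j]$ into integer intervals $J$. The following lemma concerns a single noise. It is proved in the Appendix.

\begin{lemma}\label{mom}
Let $L\in\LR$.
\begin{description}
\item[(i)] For $p\ge1$ and $k_0\le k\le n$ we have $\big\|\sum_{J\in\Bl_k}\big((Z_J^*)^2+|\ZZ_J|\big)\big\|_p\le C$.
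\item[(ii)] The windows can be cut into a random number $\Xi$ of intervals, each of which has length one or satisfies $\omega_L\le\omega_0/2$, in such a way that $\E e^{c\Xi}\le C_c$ for every $c>0$.
\end{description}
\end{lemma}

\begin{definition}
Let $\mathcal G_n$ be the group of permutations of the $N$ unit intervals generated by the exchanges of the two halves of a block. Let $(L,L')$ be any coupling of two L\'evy processes, and let $\pi$ be uniform on $\mathcal G_n$ and independent of it. The \emph{$n$-shuffle} of $(L,L')$ is obtained by cutting both paths at the times $t_k$, reordering the $N$ pieces of both according to $\pi$, and concatenating their increments.
\end{definition}

The pieces of a L\'evy process are independent and identically distributed, so the shuffle is a coupling of the same two laws. Its joint law is invariant under $\mathcal G_n$.

For the rest of this section, $y,y',\lambda,\lambda'$ and the objects built from them refer to the shuffled pair. Put
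\begin{equation}\label{theta}
\Theta=\max\Big(\|\lambda-\lambda'\|,\ \max_{[i,j]\text{ a block}}\Big|\sum_{i\le k<j}(y_k-y_k')\Big|\Big).
\end{equation}
The elements of $\mathcal G_n$ map blocks to blocks. Hence $\Theta$ is invariant under $\mathcal G_n$, and it has the same value before and after the shuffle. The sum of $y_k-y_k'$ over any interval is at most $2n\Theta$ in norm.

\begin{proposition}\label{area}
For $p\ge1$ and $k_0\le k_1\le n$, with the convention $0/0=0$,
\[
\Big\|\frac1{(n\Theta)^2}\sum_{J\in\Bl_{k_1}}|\ZZ_J-\ZZ_J'|^2\Big\|_p\le C .
\]
\end{proposition}

\begin{proof}
\emph{Reduction.} Interpolate the partial sums of $(y_k)$ linearly on $[0,N]$, and extend the resulting path by zero to the left. Each entry of $\ZZ_J$, for $J=[i,j]$, has the form
\[
\langle A,B\rangle^{a,c}_J=\int_i^j\big(A(u-a)-A(i-a)\big)\,dB(u-c),
\]
where $A,B$ are coordinates of this path and $a,c\in\rho(S_0)$. Write $A(I)$ for the increment of $A$ over an interval $I$. Integration by parts gives
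\[
\langle A,B\rangle_J^{a,c}-\langle A',B'\rangle_J^{a,c}=\langle A,B-B'\rangle_J^{a,c}-\langle B',A-A'\rangle_J^{c,a}+(A-A')(J-a)\cdot B'(J-c).
\]
The last term is at most $2n\Theta|Z'_J|$, which is covered by Lemma \ref{mom}(i). The other two terms are of the same type. It thus suffices to bound $\langle A,D\rangle_J^{a,c}$, where $D=B-B'$. Note that $|D(I)|\le\Theta$ for every block $I$.

Let $\hat J$ be the union of the blocks of level $k_1$ that overlap $J-a$. There are at most two of them, and each block occurs for at most two $J$. Let $O_J$ be the oscillation of $A$ on $\hat J$, with $O_J=0$ if $\hat J$ is empty. Since $y_k$ is a component of $\zeta_k$, Lemma \ref{mom}(i) gives
\begin{equation}\label{osc}
\Big\|\sum_{J\in\Bl_{k_1}}O_J^2\Big\|_p\le C,\qquad\Big\|\sum_{I\in\Bl_k}A(I)^2\Big\|_p\le C\quad(k_0\le k\le n).
\end{equation}

\emph{Decomposition by levels.} Let $A^{(k)},D^{(k)}$ be the linear interpolations of $A,D$ between the endpoints of the blocks of level $k$. For a block $I$ with halves $I^-,I^+$, let $\Lambda_I$ be the tent function of height one supported on $I$. Then
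\[
A^{(k+1)}-A^{(k)}=\sum_{I\in\Bl_k}\alpha_I\Lambda_I,\qquad D^{(k+1)}-D^{(k)}=\sum_{I\in\Bl_k}d_I\Lambda_I,
\]
with $\alpha_I=\frac12(A(I^-)-A(I^+))$ and $d_I=\frac12(D(I^-)-D(I^+))$. In particular $|d_I|\le\Theta$.

Put $A_k(u)=A^{(k)}(u-a)-A(i-a)$ and $D_k(u)=D^{(k)}(u-c)$. For $k\ge k_1$ we have $|A_k|\le O_J$ on $J$. The slope of $D_k$ is at most $2^{k-n}\Theta$ in absolute value, so $|\int_JA_{k_1}dD_{k_1}|\le\Theta O_J$. Integration by parts gives
\[
\int_JA_{k+1}\,dD_{k+1}-\int_JA_k\,dD_k=M_k(J)+\big[A_k(D_{k+1}-D_k)\big]_i^j ,
\]
where
\[
M_k(J)=\int_J(A_{k+1}-A_k)\,dD_{k+1}-\int_J(D_{k+1}-D_k)\,dA_k .
\]
The boundary term is at most $2\Theta O_J$. Summing over $k$, we obtain
\begin{equation}\label{tel}
|\langle A,D\rangle_J^{a,c}|\le(2n+1)\,\Theta\,O_J+\sum_{k=k_1}^{n-1}|M_k(J)| .
\end{equation}

\emph{Cancellation.} Fix $k$ with $k_1\le k<n$. With $I,I'$ running over $\Bl_k$,
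\begin{equation}\label{chaos}
M_k(J)=\sum_I\alpha_Ip_I-\sum_{I'}d_{I'}q_{I'}+\sum_{I,I'}\alpha_Id_{I'}\gamma_{II'},
\end{equation}
where
\[
p_I=\int_J\Lambda_I(u-a)\,dD_k(u),\quad q_{I'}=\int_J\Lambda_{I'}(u-c)\,dA_k(u),\quad\gamma_{II'}=\int_J\Lambda_I(u-a)\,d\Lambda_{I'}(u-c).
\]
Write $I\sim I'$ if $I\subset\hat J$ and $I+a$ overlaps $I'+c$. Each $I$ is related to at most two $I'$, and conversely. We have
\[
|p_I|\le\Theta\,1_{\{I\subset\hat J\}},\qquad|q_{I'}|\le\sum_{I\sim I'}|A(I)|,\qquad|\gamma_{II'}|\le2\cdot1_{\{I\sim I'\}}.
\]
At most two of the diagonal coefficients $\gamma_{II}$ are nonzero. Indeed, if $a\ne c$, then $I+a$ and $I+c$ do not overlap, by \eqref{gap}. If $a=c$, then $\gamma_{II}=\frac12[\Lambda_I(u-a)^2]_i^j$, which vanishes unless $i-a$ or $j-a$ is interior to $I$.

Take independent symmetric signs $(\epsilon_I)_{I\in\Bl_k}$, independent of everything else. Exchange the halves of $I$ in both noises whenever $\epsilon_I=-1$. By the invariance under $\mathcal G_n$, this does not change the joint law of the noises. It leaves $\Theta$, $A^{(k)}$ and $D^{(k)}$ unchanged, and hence also the coefficients $p_I,q_{I'},\gamma_{II'}$. It replaces $(\alpha_I,d_I)$ by $(\epsilon_I\alpha_I,\epsilon_Id_I)$. The expression \eqref{chaos} thus becomes a polynomial $M_k^\epsilon(J)$ of degree two in the signs, whose constant term has at most two summands.

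We apply Khintchine's inequality to its linear part and to its off-diagonal quadratic part. Writing $\E_\epsilon$ for the expectation in the signs alone, we get
\[
\big(\E_\epsilon|M_k^\epsilon(J)|^{2p}\big)^{1/p}\le C\,\Theta^2\sum_{I\in\Bl_k,\ I\subset\hat J}\big(\alpha_I^2+A(I)^2\big)\le C\,\Theta^2\sum_{I\in\Bl_{k+1},\ I\subset\hat J}A(I)^2 .
\]
The equality in law, Minkowski's inequality for $\E_\epsilon$, and \eqref{osc} now give
\[
\Big\|\Theta^{-2}\sum_JM_k(J)^2\Big\|_p=\Big\|\Theta^{-2}\sum_JM_k^\epsilon(J)^2\Big\|_p\le C\Big\|\sum_{I\in\Bl_{k+1}}A(I)^2\Big\|_p\le C .
\]
The proposition follows from \eqref{osc}, \eqref{tel} and the inequality $(\sum_k|M_k(J)|)^2\le n\sum_kM_k(J)^2$.
\end{proof}

\section{Robustness to the change of noise}\label{s4}

\subsection{Arbitrary L\'evy noises}

We are ready for the main result. Each solution is the strong solution in the filtration of its own noise. No common filtration is used.

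\begin{theorem}[Robustness]\label{master}
Let $(L,L')$ be any coupling of two processes in $\LR$, and let $n\ge1$. Let $X,X'$ solve \eqref{eq} with the two components of the $n$-shuffle of $(L,L')$ as noises. Then
\[
\|X-X'\|\le n^4\big(K\,\|L^\sharp-L'^\sharp\|+K'\big)\qquad\text{a.s.},
\]
where the random variables $K,K'$ satisfy $\|K\|_p\le C$ and $\|K'\|_p\le C\,2^{-n/(2p)}$ for every $p\ge2$.
\end{theorem}

\begin{proof}
The solutions have bounded moments by \eqref{kunita}, so we may assume that $n$ is large. Let $\Theta$ be given by \eqref{theta}. Computing it before the shuffle, we find
\begin{equation}\label{thetabound}
\Theta\le C\big(\|L^\sharp-L'^\sharp\|+\mathcal E(L)+\mathcal E(L')\big).
\end{equation}
All other objects in this proof refer to the shuffled pair. Put $\delta=2n|S_0|\Theta$. Then $\|\lambda-\lambda'\|\le\delta$, and $|Z_{ij}-Z'_{ij}|\le\delta$ for all $i\le j$.

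Let $\omega$ be the sum of the controls $\omega_L$ of the two shuffled noises. Define a second control by
\[
v(i,j)=6n\sum_{J\subset[i,j]}\Big(|Z_J|^2+|Z_J'|^2+|\ZZ_J|+|\ZZ_J'|+\delta^{-2}|\ZZ_J-\ZZ_J'|^2\Big),
\]
where $J$ runs over the blocks of levels $k_0,\dots,n$. Lemma \ref{mom}(i) and Proposition \ref{area} give $\|v(0,N)\|_p\le Cn^2$.

We check \eqref{c1} and \eqref{c2} for an interval $[i,j]$ contained in a window. Split it into at most $2n$ consecutive blocks $J_l=[i_l,i_{l+1}]$. By Chen's relation,
\[
\ZZ_{ij}=\sum_l\ZZ_{J_l}+\sum_{l<l'}Z_{J_l}\otimes Z_{J_{l'}} .
\]
Together with the Cauchy--Schwarz inequality and the definition of $\omega$, this gives \eqref{c1}. It also gives
\[
\ZZ_{ij}-\ZZ'_{ij}=\sum_l\Big(\ZZ_{J_l}-\ZZ'_{J_l}+Z_{J_l}\otimes(Z-Z')_{i_{l+1},j}+(Z-Z')_{i,i_l}\otimes Z'_{J_l}\Big).
\]
Therefore
\[
|\ZZ_{ij}-\ZZ'_{ij}|\le\delta\sum_l\big(\delta^{-1}|\ZZ_{J_l}-\ZZ'_{J_l}|+|Z_{J_l}|+|Z'_{J_l}|\big)\le\delta\,v(i,j)^{1/2},
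\]
which completes \eqref{c2}.

Take the common refinement of the two partitions from Lemma \ref{mom}(ii). It has at most $\Xi+\Xi'$ intervals. Each of them has length one or satisfies $\omega\le\omega_0$. On such an interval $[i,j]$, Lemma \ref{stack}(i) or Proposition \ref{stab} gives
\[
m_j\le C\big(m_i+n\delta(1+v(0,N))\big).
\]
We iterate from $m_0=0$ and use Lemma \ref{stack}(i) once more. This yields
\[
\|Y-Y'\|\le n^4K_0\,\Theta,\qquad K_0=C^{\,\Xi+\Xi'}\,\frac{1+v(0,N)}{n^2}.
\]
By H\"older's inequality, $\|K_0\|_p\le C$ for every $p$. In view of \eqref{thetabound}, the claimed inequality holds with $K=CK_0$ and
\[
K'=CK_0\big(\mathcal E(L)+\mathcal E(L')\big)+\|X-Y\|+\|X'-Y'\| .
\]
Lemma \ref{conv} and the Cauchy--Schwarz inequality give $\|K'\|_p\le Ch^{1/(2p)}$.
\end{proof}

\begin{corollary}[Wasserstein robustness]\label{wass}
Let $L,L'\in\LR$ and $1\le p<q<\infty$. If $0<\delta\le1/2$ and $\W_q(L^\sharp,L'^\sharp)\le\delta$, then
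\[
\W_p(X,X')\le C\,\delta\log^4(1/\delta).
\]
Moreover, $\W_p(X,X')\le C_\gamma\,\W_p(L^\sharp,L'^\sharp)^\gamma$ for every $\gamma\in(0,1)$.
\end{corollary}

\begin{proof}
Choose a coupling for which $\|L^\sharp-L'^\sharp\|$ has $L^q$ norm at most $2\delta$. Apply Theorem \ref{master} with $n=\lceil2\max(p,2)\log_2(1/\delta)\rceil$, and then H\"older's inequality. For the second claim, note that all moments of $\|L^\sharp-L'^\sharp\|$ are bounded. Given $\gamma'\in(\gamma,1)$, interpolation therefore gives $\W_q(L^\sharp,L'^\sharp)\le C\,\W_p(L^\sharp,L'^\sharp)^{\gamma'}$ for some $q>p$, and the first claim applies.
\end{proof}

The next statement needs no moments, and so it includes stable noises.

\begin{corollary}[Robustness in probability]\label{prob}
Let $(L_j,L_j')$, $j\ge1$, be couplings of L\'evy processes such that the laws of $L_j(1)$ and $L_j'(1)$ form a tight family. Let $\delta_j\in(0,1/2]$, and suppose that $\|L_j^\sharp-L_j'^\sharp\|/\delta_j$ is bounded in probability. Then the solutions can be coupled so that
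\[
\frac{\|X_j-X_j'\|}{\delta_j\log^4(1/\delta_j)}
\]
is bounded in probability.
\end{corollary}

\begin{proof}
Use the shuffle with $n=\lceil4\log_2(1/\delta_j)\rceil$. A tight family of infinitely divisible laws has bounded L\'evy triplets, and its L\'evy measures have uniformly small tails. Remove the jumps larger than $R_0$ from all the noises. The resulting processes belong to one class $\LR$. They coincide with the original ones outside an event whose probability tends to zero as $R_0\to\infty$, uniformly in $j$. Outside that event the shuffled noises, and hence the solutions, are unchanged too. Now apply Theorem \ref{master} with $p=2$ to the truncated noises.
\end{proof}

For equations that are not canonical, a bound in terms of the noises alone follows from the next proposition.

\begin{proposition}\label{twothirds}
Let $L,L'\in\LR$, $q>2$ and $0<\delta\le1/2$. If $\W_q(L,L')\le\delta$, then
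\[
\W_2\big((L,[L]),(L',[L'])\big)\le C\delta^{2/3}.
\]
Consequently $\W_p(X,X')\le C\delta^{2/3}\log^4(1/\delta)$ for $1\le p<2$ and every equation \eqref{eq}.
\end{proposition}

\begin{proof}
Write $\hat L=(L,[L])$ and let $M=\lceil\delta^{-2/3}\rceil$. Take a coupling for which $\|L-L'\|$ has $L^q$ norm at most $2\delta$, and restrict it to $[0,T/M]$. Put $s_k=kT/M^2$ and
\[
Q(t)=\sum_{k<M}\big(L(s_{k+1}\wedge t)-L(s_k\wedge t)\big)^{\otimes2}.
\]
As in Lemma \ref{conv}, \eqref{kunita} gives $\E\sup_{t\le T/M}|Q(t)-[L](t)|^2\le CM^{-3}\le C\delta^2$.

Let $O$ be the sum of the oscillations of $L$ over the intervals $[s_k,s_{k+1}]$, $k<M$. These oscillations are independent. Their means are at most $C/M$, and their moments of each order $\ge2$ are at most $C/M^2$. By Rosenthal's inequality all moments of $O$ are bounded. Since $|Q-Q'|\le2\|L-L'\|(O+O')$, we conclude that
\[
\E\sup_{t\le T/M}|\hat L(t)-\hat L'(t)|^2\le C\delta^2 .
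\]

Concatenate $M$ independent copies of this coupling. At the multiples of $T/M$, the process $\hat L-\hat L'$ is a random walk whose steps have variance at most $C\delta^2$. Its mean at time $T$ is at most $C\delta$ in norm, because $\E[L](T)$ is the covariance matrix of $L(T)$. Doob's inequality, and the last display summed over the $M$ copies, give $\E\|\hat L-\hat L'\|^2\le CM\delta^2\le C\delta^{4/3}$. The last assertion follows from Corollary \ref{wass}.
\end{proof}

\begin{remark}
By the last example in Section \ref{examples}, the power of $\delta$ in Corollary \ref{wass} cannot be improved. We do not claim that the power of the logarithm, or the exponent $2/3$, is optimal.
\end{remark}

\begin{remark}
The results fail if one of the noises is only a semimartingale. Let $T=1$ and let $W=(W^1,W^2)$ be a standard Brownian motion. Divide $[0,1]$ into intervals $I$ of length $\delta$, and put
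\[
D=\delta\sum_I\operatorname{sgn}(W^2(I))\,\Lambda_I,\qquad\tilde W=(W^1+D,W^2).
\]
Given $W^2$, the path $D$ is a Cameron--Martin shift. Hence the law of $\tilde W$ is equivalent to Wiener measure. We have $[\tilde W]=[W]$ and $\|\tilde W-W\|\le\delta$.

Consider the equation $dX^1=dL^2$, $dX^2=\sin(X^1)\,dL^1$, started from zero. With the noise $W$ we have $\E X^2(1)=0$. For $t\in I=[a,a+\delta]$,
\[
\E\big[\sin(W^2(t))\operatorname{sgn}(W^2(I))\big]=e^{-a/2}\,\frac{t-a}{\delta}\sqrt{\frac{2\delta}\pi}+O(\delta^{3/2}).
\]
With the noise $\tilde W$ we therefore have $\E X^2(1)=\E\int_0^1\sin(W^2)\,dD\sim-c\sqrt\delta$ for some $c>0$. The two solutions are at Wasserstein distance at least of order $\sqrt\delta$.
\end{remark}

\subsection{Gaussian replacement of the small jumps}

We return to the change of noise studied in \cite{BCDDR}. Let $L\in\LR$ and $\varepsilon\in(0,1/2]$. Write $L=L^0+M^\varepsilon$, where $M^\varepsilon$ is the compensated sum of the jumps of size at most $\varepsilon$. Put
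\[
\Sigma_\varepsilon=\int_{|z|\le\varepsilon}z\otimes z\,\nu(dz),\qquad\sigma(\varepsilon)^2=\operatorname{tr}\Sigma_\varepsilon .
\]
Let $B^\varepsilon$ be a Brownian motion with covariance $\Sigma_\varepsilon$, independent of $L^0$. Let $X^\varepsilon$ solve \eqref{eq} with the noise $L^\varepsilon=L^0+B^\varepsilon$, which also belongs to $\LR$.

We use the following consequence of Zaitsev's theorem, proved by Dereich \cite{Der}. Suppose that the eigenvalues of $\Sigma_\varepsilon$ are within a factor $\vartheta$ of each other. Then $M^\varepsilon$ and $B^\varepsilon$ can be coupled so that
\begin{equation}\label{kmt}
\E\exp\big(c_1\|M^\varepsilon-B^\varepsilon\|/\varepsilon\big)\le\max\big(e,\ T\sigma(\varepsilon)^2/\varepsilon^2\big)^{c_2},
\end{equation}
where $c_1,c_2>0$ depend only on $m$ and $\vartheta$.

\begin{corollary}\label{gauss}
Suppose that the coordinates of $M^\varepsilon$ are independent, or that the nonzero eigenvalues of $\Sigma_\varepsilon$ are within a fixed factor $\vartheta$ of each other. Then, for every $p\ge1$ and every equation \eqref{eq},
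\[
\W_p(X,X^\varepsilon)\le C\,\varepsilon\log^5(1/\varepsilon),
\]
where $C$ may also depend on $\vartheta$.
\end{corollary}

\begin{proof}
Apply \eqref{kmt} to each coordinate, or on the range of $\Sigma_\varepsilon$, independently of $L^0$. For every $q\ge2$, the $L^q$ norm of $\|L-L^\varepsilon\|$ is then at most $C\varepsilon\log(1/\varepsilon)$. Moreover,
\[
[L](t)-[L^\varepsilon](t)=\int_0^t\!\!\int_{|z|\le\varepsilon}z\otimes z\;\tilde\Pi(ds,dz).
\]
By \eqref{kunita}, the supremum of this process has $L^q$ norm at most $C\varepsilon$. Now apply Corollary \ref{wass}.
\end{proof}

\begin{remark}
Suppose that $\nu$ has a density comparable to $|z|^{-m-\alpha}$ near zero, with $0<\alpha<2$. The bound $\sigma(\varepsilon)$ of \cite{BCDDR} is then of order $\varepsilon^{1-\alpha/2}$. For equations without memory, \cite[Theorem 3.1]{Der} gives $\varepsilon^{1-\alpha/4}$ up to a logarithm. Both results allow Lipschitz coefficients. Under our assumptions, Corollary \ref{gauss} gives the exponent $1$ for every $\alpha$.

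This exponent is optimal already for $X=L$. With probability tending to one, $L$ has a jump of size between $\varepsilon/4$ and $\varepsilon/2$, while all jumps of $L^\varepsilon$ exceed $\varepsilon$. On that event $\|L-L^\varepsilon\|\ge\varepsilon/8$ under every coupling.
\end{remark}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{mom}]
By \eqref{gap}, the vectors $\zeta_k$ that belong to one window involve disjoint sets of increments of $L$. They are therefore independent. By \eqref{kunita}, $|\E\zeta_k|\le C/N$ and $\E|\zeta_k|^p\le C/N$ for $p\ge2$. Put $\tilde\zeta_k=\zeta_k-\E\zeta_k$.

Let $J=[i,j]$ be contained in a window, and put $u=(j-i)/N$. The inequalities of Doob and Rosenthal give, for $p\ge1$,
\begin{equation}\label{ros}
\E(Z_J^*)^{2p}+\E\Big(\sum_{i\le k<j}\big(|\zeta_k|^2+|\tilde\zeta_k|^2\big)\Big)^p\le Cu .
\end{equation}

\textbf{(i)} Write
\[
\ZZ_J=\sum_{i\le k<j}\Big(Z_{ik}\otimes\tilde\zeta_k+Z_{ik}\otimes\E\zeta_k+\tfrac12\zeta_k\otimes\zeta_k\Big).
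\]
The first sum is a martingale whose square function is at most $Z_J^*(\sum_k|\tilde\zeta_k|^2)^{1/2}$. The second sum is at most $CuZ_J^*$. The Burkholder--Davis--Gundy inequality and \eqref{ros} show that $U_J=(Z_J^*)^2+|\ZZ_J|$ satisfies $\E U_J^p\le Cu$ for all $p\ge1$. For the blocks $J$ of one level in one window, the variables $U_J$ are independent. Rosenthal's inequality gives
\[
\E\Big(\sum_JU_J\Big)^p\le C\Big(\sum_J\E U_J\Big)^p+C\sum_J\E U_J^p\le C .
\]
Summing over the $2^{k_0}$ windows proves (i).

\textbf{(ii)} For a two-parameter array $H$ on $J$, let $\mathcal V_\varrho(H)$ be the supremum of $(\sum_I|H_I|^\varrho)^{1/\varrho}$ over the partitions of $J$. We use L\'epingle's inequality and its analogue for iterated sums, due to Kova\v c and Zorin-Kranich \cite[(1.1) and Theorem 1.1]{KZ}. For martingale differences $\tilde\zeta_k$ they state, in particular, that
\[
\E\,\mathcal V_{5/2}\Big(\sum_{s\le k<t}\tilde\zeta_k\Big)^2+\E\,\mathcal V_{5/4}\Big(\sum_{s\le k<l<t}\tilde\zeta_k\otimes\tilde\zeta_l\Big)\le C\sum_{i\le k<j}\E|\tilde\zeta_k|^2 .
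\]
The right-hand side is at most $Cu$. The first array differs from $Z_{st}$ by at most $C(t-s)/N$. The second differs from $\ZZ_{st}$ by at most $C(1+Z_J^*)(t-s)/N+\sum_{s\le k<t}|\zeta_k|^2$. Both bounds are additive in $[s,t]$. With \eqref{ros} we obtain
\begin{equation}\label{small}
\E\,\omega_L(i,j)^{4/5}\le u^{4/5}+\E\,\mathcal V_{5/2}(Z)^2+\E\,\mathcal V_{5/4}(\ZZ)\le Cu^{4/5}.
\end{equation}

Now fix a window $[\tau_0,j_*]$. Let $\tau_{l+1}$ be the first $j\in(\tau_l,j_*]$ with $\omega_L(\tau_l,j)>\omega_0/2$, and let $\tau_{l+1}=j_*$ if there is none. Cutting at the points $\tau_l-1$ and $\tau_l$, $l\ge1$, produces intervals of the required kind.

Fix $u\in(0,1)$. Call a step \emph{short} if $\tau_{l+1}<j_*$ and $\tau_{l+1}-\tau_l\le uN$. The $\tau_l$ are stopping times for the independent vectors of the window. By \eqref{small}, given the earlier steps, a step is short with probability at most $\chi=Cu^{4/5}$. If $\tau_l<j_*$, then at most $1/u$ of the first $l$ steps are not short. Hence, when $\chi\le1$,
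\[
P(\tau_l<j_*)\le2^l\chi^{\,l-1/u}.
\]
Since $\chi$ can be made arbitrarily small, the number of steps has bounded exponential moments of every order. H\"older's inequality over the $2^{k_0}$ windows completes the proof.
\end{proof}

\end{document}
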